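\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Density of Beurling generalized integers]{On Mertens' formula and the asymptotic density of Beurling generalized integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Beurling generalized integers to have a positive density, Mertens' formula must hold and $\sum_k(1-\cos(t\log p_k))/p_k$ must diverge for all $t\neq0$. We determine the remainders in Mertens' formula that make these conditions sufficient: they are exactly those obeying Dini's condition. The two conditions also suffice if the zeta function admits any power saving over its trivial bound near $s=1$. This contains Diamond's $L^1$ criterion and its later extensions. We further show that a positive density, with no other hypothesis, implies $\sum_{k}\mu(n_k)/n_k=0$.
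\end{abstract}

\maketitle

\section{Introduction}

Consider a system of Beurling generalized primes $1<p_1\leq p_2\leq\dots$, with $p_k\to\infty$, and let $1=n_0<n_1\leq n_2\leq\dots$ list their finite products with multiplicity \cite{beurling,DZ}. Write
\[
N(x)=\sum_{n_k\leq x}1\qquad\mbox{and}\qquad \Pi(x)=\sum_{p_k^{j}\leq x}\frac1j .
\]
With $s=\sigma+it$, these functions are tied together by
\[
\zeta(s)=\int_{1^-}^\infty x^{-s}\dd N(x)=\exp\left(\int_1^\infty x^{-s}\dd\Pi(x)\right).
\]
We allow non-discrete systems too. Thus $\Pi$ may be any non-decreasing right continuous function with $\Pi(1)=0$, and $\mathrm{d}N$ is the convolution exponential of $\mathrm{d}\Pi$.

Which systems of primes produce a positive density,
\begin{equation}\label{density}
N(x)\sim ax,\qquad a>0\,?
\end{equation}
Diamond \cite{Diamond} showed that $\int_2^\infty|\Pi(x)-x/\log x|\,x^{-2}\dd x<\infty$ is enough. Kahane \cite{Kahane} obtained \eqref{density} from a Dini modulus of continuity for a transform of the primes on the whole line $\sigma=1$. Debruyne and Vindas \cite[Thm.~4.1]{DV} weakened Diamond's hypothesis to two requirements: $\log((s-1)\zeta(s))$ has boundary values in the local Wiener algebra near $s=1$, and elsewhere $\zeta$ is locally bounded apart from a discrete set of singularities of order less than one. See \cite{Vsurvey} for a recent survey.

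Two conditions are necessary for \eqref{density}. The first is Mertens' formula
\begin{equation}\label{mertens}
\int_1^x\frac{\mathrm{d}\Pi(y)}{y}=\log\log x+\gamma+\log a+o(1).
\end{equation}
It is equivalent to $\zeta(\sigma)\sim a/(\sigma-1)$, and to $\int_{1^-}^x y^{-1}\dd N(y)\sim a\log x$; see \cite{Pollack}, \cite[Ch.~5]{DZ}, or the Tauberian theorems \cite[Thms.~1.7.1 and 3.9.1]{BGT}. The second is
\begin{equation}\label{nonres}
\int_1^\infty\frac{1-\cos(t\log x)}{x}\dd\Pi(x)=\infty\qquad\mbox{for every }t\neq0 .
\end{equation}
Indeed, \eqref{density} gives $\zeta(\sigma+it)=o(\zeta(\sigma))$ as $\sigma\to1^+$ for each $t\neq0$, and this is the same as \eqref{nonres} because
\begin{equation}\label{ratio}
\log\frac{\zeta(\sigma)}{|\zeta(\sigma+it)|}=\int_1^\infty\frac{1-\cos(t\log x)}{x^\sigma}\dd\Pi(x).
\end{equation}
Under the Chebyshev bound $\Pi(x)\ll x/\log x$, Debruyne, Maes, and Vindas \cite[Cor.~2.2]{DMV} proved a converse of this kind: \eqref{density} holds if and only if $\zeta(s)=a/(s-1)+o(1/(\sigma-1))$ locally uniformly in $t$.

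One would like \eqref{mertens} and \eqref{nonres} to characterize \eqref{density} for all systems. We shall see that they do not, but that little needs to be added. Call $\eps:[1,\infty)\to(0,\infty)$ \emph{admissible} if it is non-increasing, it tends to $0$, and $u\eps(u)$ is non-decreasing. Formula \eqref{mertens} can always be written as
\begin{equation}\label{mertensrem}
\int_1^x\frac{\mathrm{d}\Pi(y)}{y}=\log\log x+\gamma+\log a+O(\eps(\log x)),\qquad x\geq e,
\end{equation}
with some admissible $\eps$. Here is our main result.

\begin{theorem}\label{main}
Let $a>0$ and let $\zeta(s)$ converge for $\sigma>1$. Assume at least one of the following:
\begin{itemize}
\item[(a)] there are $\kappa,t_0>0$ such that
\[
\zeta(\sigma+it)\ll\frac{1}{(\sigma-1)^{1-\kappa}|t|^{\kappa}}\qquad\mbox{for }0<\sigma-1\leq|t|\leq t_0;
\]
\item[(b)] \eqref{mertensrem} holds with an admissible $\eps$ such that $\int_1^\infty\eps(u)u^{-1}\dd u<\infty$.
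\end{itemize}
Then $N(x)\sim ax$ if and only if \eqref{mertens} and \eqref{nonres} hold.
\end{theorem}

The condition on $\eps$ in (b) is best possible.

\begin{theorem}\label{sharp}
For every admissible $\eps$ with $\int_1^\infty\eps(u)u^{-1}\dd u=\infty$, there is a discrete system which satisfies \eqref{nonres} and \eqref{mertensrem} for some $a>0$, but for which $N(x)/x$ has no limit.
\end{theorem}

For instance, in the presence of \eqref{nonres}, a remainder $O((\log\log x)^{-\beta})$ in Mertens' formula guarantees a density precisely when $\beta>1$. In (a), the case $\kappa=0$ would be the trivial bound, while the case $\kappa=1$ holds as soon as $(s-1)\zeta(s)$ is bounded near $s=1$. Part (a) contains every criterion quoted above; see Section \ref{scope}. We do not claim that the power saving in (a) is optimal, and we have no simple condition on $\Pi$ that is equivalent to \eqref{density} for all systems. We do obtain an unconditional characterization, Theorem \ref{local}, which involves only \eqref{nonres} and the behavior of $\zeta$ in an arbitrarily small neighborhood of $s=1$.

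Our method is to discard a small set of integers whose prime factors are unusually sparse, and to treat the rest by an absolutely convergent Fourier integral. It uses several known devices. The separation of small and large primes in Lemma \ref{daboussi} follows Daboussi \cite{Daboussi}. The Cauchy--Schwarz argument and the exponent $3/2$ in Section \ref{dini} come from Hal\'asz's method \cite{Halasz}. For the large sieve and majorant inequalities, see \cite{Montgomery}. The Poisson model is standard for logarithmic combinatorial structures, where related local limit theorems are known \cite{ABT,BN}.

In Section \ref{mobius} we turn to the M\"obius function and show that \eqref{density} by itself yields
\begin{equation}\label{Mm}
M(x)=\sum_{n_k\leq x}\mu(n_k)=o(x)\qquad\mbox{and}\qquad m(x)=\sum_{n_k\leq x}\frac{\mu(n_k)}{n_k}=o(1).
\end{equation}
This removes the additional hypotheses from results in \cite{DDV,DMV,DV,KS}.

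\section{Tauberian machinery}\label{tauber}

We work in the variable $u=\log x$. Let $\nu$ and $\omega$ be the images of $x^{-1}\mathrm{d}\Pi(x)$ and $x^{-1}\mathrm{d}N(x)$, so that $\omega=\exp^*\nu$ for additive convolution. Fourier transforms are $\wh\alpha(t)=\int e^{-itu}\dd\alpha(u)$. For $U\subseteq\R$ open, $\Sc_U$ is the space of Schwartz functions whose Fourier transforms have compact support in $U$. Each $\Sc_{(-\eta,\eta)}$ contains a function $K\geq1_{[-1,1]}$. We put $K_w(u)=w^{-1}K(u/w)$ and, for a positive measure $\alpha$,
\[
[\alpha]_w=\sup_{u\in\R}\frac{\alpha[u,u+w]}{w}.
\]
We call $\alpha$ translation bounded if $[\alpha]_1<\infty$. One has
\begin{equation}\label{window}
\sup_{\R}\,\alpha*|K_w|\ll_K[\alpha]_w,\qquad [\alpha]_w\ll\int_{|t|\leq1/w}|\wh\alpha(t)|\dd t,
\end{equation}
the first for every Schwartz function $K$ and the second for finite $\alpha$.

An analytic function on $\sigma>1$ has \emph{local pseudofunction boundary behavior} on $1+iU$ if it has there a distributional boundary value $f$ such that $\langle f(t),e^{iut}\varphi(t)\rangle\to0$ as $|u|\to\infty$ for all $\varphi\in C_c^\infty(U)$. We use Korevaar's form of the Wiener--Ikehara theorem \cite{Korevaar} (cf.\ \cite[Thm.~2.1]{DV}).

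\begin{theorem}\label{WI}
One has $N(x)\sim ax$ if and only if $\zeta(s)$ converges for $\sigma>1$ and $\zeta(s)-a/(s-1)$ has local pseudofunction boundary behavior on $1+i\R$.
\end{theorem}

The same boundary behavior on just the segment $1+i(-\eta,\eta)$ is equivalent to
\begin{equation}\label{Leta}
[\omega]_1<\infty\quad\mbox{and}\quad\lim_{u\to\infty}\omega*K(u)=a\int_\R K\quad\mbox{for all }K\in\Sc_{(-\eta,\eta)}.
\end{equation}
To see this, let $\sigma\to1^+$ in
\[
\int_{0^-}^\infty e^{-(\sigma-1)v}K(u-v)(\mathrm{d}\omega(v)-a\dd v)=\frac1{2\pi}\int_\R\Big(\zeta(s)-\frac a{s-1}\Big)\wh K(t)e^{itu}\dd t,
\]
first with $K\geq1_{[-1,1]}$, for which monotone convergence gives $[\omega]_1<\infty$. Averaging \eqref{Leta} gives $\omega[0,u]\sim au$, and hence \eqref{mertens}. We record that \eqref{mertens} implies
\begin{equation}\label{moment}
e^{\nu[0,V]}\asymp V\qquad\mbox{and}\qquad\int_0^Vv\dd\nu(v)\sim V,\qquad V\to\infty.
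\end{equation}

Thanks to the Euler product, almost all of the boundary hypothesis in Theorem \ref{WI} can be replaced by \eqref{nonres}.

\begin{theorem}\label{local}
Let $a>0$ and let $\zeta(s)$ converge for $\sigma>1$. Then $N(x)\sim ax$ if and only if \eqref{nonres} holds and $\zeta(s)-a/(s-1)$ has local pseudofunction boundary behavior on $1+i(-\eta,\eta)$ for some $\eta>0$.
\end{theorem}

\begin{proof}
Only sufficiency is in question. Any $K\in\Sc_\R$ is the sum of an element of $\Sc_{(-\eta,\eta)}$ and some $\psi\in\Sc_{\R\setminus\{0\}}$. The next lemma with $\chi=1$ gives $\omega*\psi(u)\to0=a\int\psi$. So \eqref{Leta} holds for every $\eta$, and Theorem \ref{WI} applies.
\end{proof}

\begin{lemma}\label{daboussi}
Assume \eqref{Leta} for some $a,\eta>0$. Let $\chi$ be a Borel function with $|\chi|\leq1$ and let $\psi\in\Sc_\R$. If $\int(1-\Re e\,(\chi(v)e^{-itv}))\dd\nu(v)=\infty$ for all $t\in\operatorname{supp}\wh\psi$, then $\exp^*(\chi\nu)*\psi(u)\to0$ as $u\to\infty$.
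\end{lemma}

\begin{proof}
Put $R^\chi_V=e^{-\nu[0,V]}\exp^*(\chi\nu|_{[0,V]})$, and let $R_V$ be the probability measure obtained for $\chi=1$. Its convolution inverse $R_V^{-1}$ is a finite signed measure with integral $1$, and
\[
\beta_V=\omega*R_V^{-1}=e^{\nu[0,V]}\exp^*(\nu|_{(V,\infty)})\geq0 .
\]
Fix $K\geq1_{[-1,1]}$ in $\Sc_{(-\eta,\eta)}$. By \eqref{Leta}, $\beta_V*K$ is bounded and tends to $C_0=a\int K$. Hence $\beta_V$ is translation bounded and
\begin{equation}\label{sifted}
\limsup_{u\to\infty}\beta_V[u,u+1]\leq C_0\qquad\mbox{for every }V.
\end{equation}
Now $\exp^*(\chi\nu)$ is the convolution of $R_V^\chi$ with a measure dominated by $\beta_V$. Therefore
\[
\limsup_{u\to\infty}|\exp^*(\chi\nu)*\psi(u)|\leq C_0\sum_{k\in\mathbb{Z}}\sup_{[k,k+1]}|R^\chi_V*\psi|\ll\|R_V^\chi*\psi\|_1,
\]
the last step because $\psi=\psi*\psi_1$ for some Schwartz function $\psi_1$. The mean of $R_V$ is $O(V)$ by \eqref{moment}, so for each $A>1$
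\[
\|R^\chi_V*\psi\|_1\leq(2AV)^{1/2}\|R_V^\chi*\psi\|_2+O(1/A).
\]
It remains to prove that $V\|R_V^\chi*\psi\|_2^2\to0$ as $V\to\infty$.

Fix $W<V$ and set $f=R_V*R_W^{-1}*|\psi|\geq0$. By Plancherel's theorem,
\[
\|R^\chi_V*\psi\|_2\leq\|f\|_2\max_{\operatorname{supp}\wh\psi}|\wh{R^\chi_W}| .
\]
We have $\|f\|_1=\|\psi\|_1$ and $f\leq e^{-\nu[0,V]}\beta_W*|\psi|$. The function $\beta_W*|\psi|$ is bounded, and by \eqref{sifted} it has a bound independent of $W$ outside a compact set that depends on $W$. Thus $\limsup_{V\to\infty}V\|f\|_2^2\ll1$ uniformly in $W$. Finally, $|\wh{R_W^\chi}|$ decreases to $0$ on $\operatorname{supp}\wh\psi$ as $W\to\infty$, and does so uniformly by Dini's theorem.
\end{proof}

\section{A dyadic decomposition of the primes}\label{dyadic}

In this section we assume \eqref{mertensrem} with an arbitrary admissible $\eps$, that is, $\nu[0,v]=\log v+c+O(\eps(v))$ with $c=\gamma+\log a$. The integers that index the pieces of $\nu$ below are called \emph{levels}, and are always taken sufficiently large. Set
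\[
L_j=\lceil\log_2(1/\eps(2^j))\rceil,\qquad\eps_j=2^{-L_j}\asymp\eps(2^j),
\]
with $\log_2$ the logarithm to base $2$. Then $L_j\leq L_{j+1}\leq L_j+1$. Define positive measures by
\[
\nu_{\leq j}[0,v]=\min(\nu[0,v],\,c+j\log2),\qquad\nu_j=\nu_{\leq j}-\nu_{\leq j-1}.
\]
The measure $\nu_j$ has mass $\log2$ and is supported in $[2^{j-2},2^{j+1}]$. Its distribution function differs by $O(\eps_j)$ from that of $\nu_j^0=1_{(2^{j-1},2^j]}(v)\dd v/v$. We put $\omega_j=\exp^*\nu_{\leq j}$ and $B_j=[\omega_j]_1\geq1$, and introduce the probability measures
\[
P_j=e^{-c}2^{-j}\omega_j,\qquad P_{j,k}=2^{j-k}\exp^*(\nu_{j+1}+\dots+\nu_k).
\]
Note that
\[
|\wh{P_{j,k}}(t)|=e^{-D_{j,k}(t)},\qquad\mbox{where}\quad D_{j,k}(t)=\sum_{j<l\leq k}\int(1-\cos tv)\dd\nu_l(v).
\]
Let $\lambda_J$ be the probability measure proportional to $v\dd\nu_{\leq J}(v)$. Multiplication by the variable is a derivation for convolution, which gives Chebyshev's identity
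\begin{equation}\label{cheb}
v\dd\omega_J(v)=A_J\dd(\lambda_J*P_J)(v),\qquad A_J\asymp4^J .
\end{equation}

Both $\alpha=\nu_j$ and $\alpha=\lambda_j$ satisfy
\begin{equation}\label{conc}
\operatorname{supp}\alpha\subseteq[0,2^{j+1}],\qquad\alpha[u,u+w]\ll w2^{-j}+\eps_j\quad(u\in\R,\ w>0).
\end{equation}
For $\lambda_j$, use \eqref{moment} if $u\leq\max(w,1)$. Otherwise $\int_{[u,u+w]}v\dd\nu\ll w+u\eps(u)$, and $u\eps(u)\ll2^j\eps_j$ for $u\leq2^{j+1}$.

Let $\Qc_j$ be the family of \emph{cells} $[n2^{-j},(n+1)2^{-j})$, $n\in\mathbb{Z}$. For $S\subset\R$ we write
\[
\|F\|_{j,S}=\Big(\sum_{Q\in\Qc_j}\sup_{Q\cap S}|F|^2\Big)^{1/2},
\]
a supremum over the empty set being $0$.

\begin{lemma}\label{sieve}
Let $r\geq0$.
\begin{itemize}
\item[(i)] If $\alpha\geq0$ satisfies \eqref{conc} and $\operatorname{diam}S\leq2^{r+1-j}$, then
\[
\|\wh{f\alpha}\|_{j,S}^2\ll(1+2^r\eps_j)\int|f|^2\dd\alpha .
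\]
\item[(ii)] If $r\leq L_j$ and $S\subseteq\{t:2^{r-1-j}\leq|t-\tau|\leq2^{r-j}\}$, then
\[
\|\wh{\nu_j}\|_{j,S}\ll D_{j-1,j}(\tau)^{1/2}+2^{-r/2}+2^r\eps_j .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The cells meeting $S$ lie in an interval $I$ of length $1/w\asymp2^{r-j}$. Majorizing $1_I$ by a Fej\'er kernel, we get
\[
\int_I|\wh{f\alpha}|^2\ll\frac1w\iint_{|u-v|\leq w}|f(u)f(v)|\dd\alpha(u)\dd\alpha(v)\ll[\alpha]_w\int|f|^2\dd\alpha,
\]
and $[\alpha]_w\ll2^{-j}(1+2^r\eps_j)$. Apply this to $f(v)$ and to $vf(v)$, and use $\sup_Q|F|^2\ll\int_Q(2^j|F|^2+2^{-j}|F'|^2)$.

(ii) With $R(v)=(\nu_j-\nu_j^0)[0,v]=O(\eps_j)$,
\[
\wh{\nu_j}(\tau+\xi)=\int(e^{-i\tau v}-1)e^{-i\xi v}\dd\nu_j(v)+\wh{\nu_j^0}(\xi)+i\xi\int_0^{2^{j+1}}R(v)e^{-i\xi v}\dd v .
\]
Part (i) handles the first term. The second is $O(2^{-r})$ on each of $O(2^r)$ cells. For the third, use (i) with $\alpha=2^{-j}\mathrm{d}v$ on $[0,2^{j+1}]$.
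\end{proof}

\begin{lemma}\label{small}
For every positive measure $\alpha$, one has $[P_j*\alpha]_1\ll B_j[\alpha]_{2^j}$.
\end{lemma}

\begin{proof}
With $\lambda=v\nu_{\leq j}$ we have $v^2P_j=(\lambda*\lambda+v\lambda)*P_j$, and the measure in parentheses has mass $O(4^j)$. Since $[P_j]_1\ll2^{-j}B_j$, it follows that $P_j[u,u+1]\ll2^{-j}B_j(1+2^{-j}|u|)^{-2}$. Integrate the translates of this bound against $\alpha$.
\end{proof}

Both parts of Theorem \ref{main} will be derived from the following criterion.

\begin{lemma}\label{split}
Let $\eta>0$. Suppose that for each $\delta>0$ there is $h$ such that, for all large $J$, we can write $\lambda_J*P_J=g+b$ with positive measures satisfying
\[
\int_{2^{h-J}\leq|t|\leq\eta}|\wh g(t)|\dd t\leq\delta2^{-J}\qquad\mbox{and}\qquad[b]_1\leq\delta B_J2^{-J}.
\]
Then \eqref{Leta} holds.
\end{lemma}

\begin{proof}
Fix $K\in\Sc_{(-\eta,\eta)}$ and $\phi\in\Sc_\R$ with $\wh\phi=1$ on $[-1,1]$. Let $w=2^{J-h}$. Convolve \eqref{cheb} with $K-K*\phi_w$, treating $g$ by Fourier inversion and $b$ by \eqref{window}. This gives, uniformly on $\R$,
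\begin{equation}\label{compare}
(v\omega_J)*K=(v\omega_J)*K*\phi_w+O(\delta B_J2^J).
\end{equation}
The first term on the right is $\ll A_J[\lambda_J]_w\ll2^J$ once $L_J\geq h$. None of the implied constants depends on $\delta$ or $h$.

Take $K\geq1_{[-1,1]}$. Then $\omega_J[u,u+1]\leq C+C\delta B_J$ for $u\geq2^{J-3}$, while $\omega_J[u,u+1]=\omega_{J-1}[u,u+1]$ for smaller $u$. Choosing $\delta=1/(2C)$, we get $B_J\leq\max(B_{J-1},2C)$ for large $J$. Hence $[\omega]_1=\sup_JB_J<\infty$.

Now let $K$ and $\delta$ be arbitrary, let $u\to\infty$, and define $J$ by $2^{J-3}\leq u<2^{J-2}$. Since $\omega_J\leq\omega$, with equality on $[0,2^{J-1})$, we have $|v\dd\omega_J(v)-u\dd\omega(v)|\leq2|u-v|\dd\omega(v)$. Dividing \eqref{compare} by $u$ therefore yields
\[
\omega*K(u)=\omega*K*\phi_w(u)+O(\delta+2^{-h}).
\]
Integration by parts and $\omega[0,v]\sim av$ show that $\omega*K*\phi_w(u)=a\int K+O(2^{-h})+o(1)$. As $h$ may be increased at will, \eqref{Leta} follows.
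\end{proof}

For later use, put $\rho_j=\exp^*(\nu-\nu_{\leq j})$, so that $\omega=e^c2^jP_j*\rho_j$. By \eqref{moment}, $P_j[0,C2^j]\geq1/2$ for some constant $C$. Consequently,
\begin{equation}\label{rough}
[\omega]_1<\infty\quad\mbox{implies}\quad\rho_j[u,u+2^j]\ll1\quad\mbox{uniformly in $j$ and $u$.}
\end{equation}

\section{Proof of Theorem \ref{main} under (a)}\label{power}

Assume \eqref{mertens} and (a). By Theorem \ref{local}, it suffices to verify the hypothesis of Lemma \ref{split} for some $\eta$. Take $\sigma=1+2^{-J}$ in \eqref{ratio}. If $|t|\leq2^{-j}$, then $\nu_{\leq j}$ and the levels above $J$ contribute $O(1)$ to the integral. Hence (a) gives
\begin{equation}\label{defect}
D_{j,J}(t)\geq\kappa\log(2^J|t|)-O(1),\qquad2^{-J}\leq|t|\leq2^{-j}\leq t_0 .
\end{equation}

We shall fix a large integer $\ell$ below. Choose a level $j_*$ with $L_{j_*}\geq2\ell$ and $2^{-j_*}\leq t_0$, and set $\eta=2^{-j_*-\ell}$. Put $j_r=J-r\ell$ and let $R$ be the largest integer with $j_R\geq j_*$.

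One half of $\nu$ will supply the saving \eqref{defect}, and the other half will be randomized. Let $\bar\nu_l=\nu_l/\log2$ and let the $X_l$ be independent Poisson variables of mean $\frac12\log2$. For $r\leq R$, consider the random probability measure $\alpha_r$ with
\[
\wh{\alpha_r}=\wh{\lambda_J}\prod_{j_r<l\leq J}\exp\Big(\frac{\wh{\nu_l}-\log2}{2}\Big)\,\wh{\bar\nu_l}^{\,X_l}.
\]
The measures $\alpha_r*P_{j_r}$, $0\leq r\leq R$, form a martingale that starts at $\lambda_J*P_J$. Call the $r$th block $(j_r,j_{r-1}]$ \emph{poor} if $X_l\leq1$ for all of its levels, and let $\beta_r$ count the poor blocks among the first $r$.

From each of the first $r$ blocks that is not poor, pick one level with $X_l\geq2$. Call these levels $l_1>\dots>l_k$ and put $l_{k+1}=j_r$. Let $Z_n$ be the supremum of $\int_Q|\wh{\bar\nu_{l_1}}\cdots\wh{\bar\nu_{l_n}}|^2$ over $Q\in\Qc_{l_{n+1}}$. Then $Z_0=2^{-l_1}$. Splitting $Q$ into cells from $\Qc_{l_n}$ and using Lemma \ref{sieve}(i), we find
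\[
Z_n\leq C(1+2^{l_n-l_{n+1}-2\ell})Z_{n-1},
\]
where $C\geq1$ is independent of $\ell$. Here $l_n-l_{n+1}-2\ell$ is at most $\ell$ times the number of poor blocks between the two levels. Likewise, $J-l_1-\ell$ is at most $\ell$ times the number of poor blocks above $l_1$. So $Z_k\leq(2C)^r2^{\ell(\beta_r+1)-J}$.

Now fix $\ell$ so large that $2C\leq2^{\kappa\ell/8}$ and that a block is poor with probability less than $\kappa/8$. The exponential factors in $\wh{\alpha_r}$ have product of modulus $e^{-D_{j_r,J}/2}$, so \eqref{defect} yields
\begin{equation}\label{bandA}
\int_{2^{-j_{r-1}}\leq|t|\leq2^{-j_r}}|\wh{\alpha_r}(t)|\dd t\ll2^{-\kappa r\ell/4}\,2^{-J}\qquad\mbox{if }\beta_r\leq\frac{\kappa r}8+1 .
\end{equation}

Let $r_0$ be large, $h=r_0\ell$, and let $J$ be so large that $R>r_0$ and $L_J\geq h$. Implied constants will not depend on $r_0$. Let $\varrho$ be the first $r\in[r_0,R]$ with $\beta_r>\kappa r/8$, with $\varrho=\infty$ if there is none. By the strong law of large numbers, $\mathbb{P}(\varrho<\infty)\to0$ as $r_0\to\infty$, uniformly in $J$. Optional stopping gives $\lambda_J*P_J=g+b$, where
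\[
g=\mathbb{E}[1_{\varrho=\infty}\,\alpha_R*P_{j_R}],\qquad b=\sum_{r=r_0}^R\mathbb{E}[1_{\varrho=r}\,\alpha_r*P_{j_r}].
\]
The condition in \eqref{bandA} holds for $r_0<r\leq\min(\varrho,R)$, and $|\wh{\alpha_r}|$ is non-increasing in $r$. Hence
\[
\int_{2^{h-J}\leq|t|\leq2^{-j_r}}|\wh{\alpha_r}(t)|\dd t\ll2^{-\kappa h/4}\,2^{-J}\qquad\mbox{for }r_0\leq r\leq\min(\varrho,R).
\]
With $r=R$ and $r_0$ large, this is the required bound for $g$.

To treat $b$, let $\varrho=r$, $W=2^{j_r}$, and $w=2^{J-h}$. Take $K\geq1_{[-1,1]}$ in $\Sc_{(-1,1)}$ and $\phi$ as in the proof of Lemma \ref{split}. Writing $K_W=K_W*\phi_w+(K_W-K_W*\phi_w)$, we obtain
\[
[\alpha_r]_W\leq\sup_\R\,\alpha_r*K_W\ll[\lambda_J]_w+\int_{1/w\leq|t|\leq1/W}|\wh{\alpha_r}|\ll2^{-J}.
\]
Lemma \ref{small} now gives $[b]_1\ll\mathbb{P}(\varrho<\infty)B_J2^{-J}$, which completes the proof.

\section{Proof of Theorem \ref{main} under (b)}\label{dini}

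Assume (b), so that $\sum_j\eps_j<\infty$, and assume \eqref{nonres}. We verify the hypothesis of Lemma \ref{split} with $\eta=1$. Theorem \ref{local} then gives \eqref{density}.

For $l\leq J$ let $q_l=\exp^*\nu_l-\delta_0$, where $\delta_0$ is the Dirac mass at $0$. This is a probability measure, equal to the convolution of $\nu_l$ with a positive measure of mass $1/\log2$. In particular, $|\wh{q_l}|\ll|\wh{\nu_l}|$. Put $q_{J+1}=2\lambda_J$, and let $q_A$ be the convolution of the $q_l$ with $l\in A$. Then
\[
P_{j,l}=2^{j-l}\sum_{A\subseteq(j,l]}q_A,\qquad\lambda_J*P_{j,J}=2^{j-J-1}\sum_{A\subseteq(j,J]}q_A*q_{J+1},
\]
the sums running over sets of integers. Two consecutive elements $l<l'$ of a set of levels form a \emph{long gap} if $l'-l>L_l$. For $j\leq J$, let $G_j$ be the part of $\lambda_J*P_{j,J}$ that comes from those $A$ for which $\{j\}\cup A\cup\{J+1\}$ has no long gap. Put $G_{J+1}=\delta_0$.

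Sorting the sets according to their first element beyond $l$, we get
\begin{equation}\label{renewal}
G_j=\sum_{r=1}^{L_l}2^{-r}\,\Phi_{j,l,r}*q_{l+r}*G_{l+r},\qquad j\leq l\leq J.
\end{equation}
Here and below, terms with a level exceeding $J+1$ are omitted. The measure $\Phi_{j,l,r}$ is the part of $P_{j,l}$ that comes from those $A$ for which $\{j\}\cup A\cup\{l+r\}$ has no long gap. A long gap starting at $l'\in[j,l]$ forces at least $L_{l'}-r$ levels of $(j,l]$ directly following $l'$ to be absent from $A$. Hence
\begin{equation}\label{Phi}
|\wh{\Phi_{j,l,r}}|\leq1,\qquad|\wh{\Phi_{j,l,r}}-\wh{P_{j,l}}|\leq\min\Big(1,\ 2^r\sum_{l'\geq j}\eps_{l'}\Big).
\end{equation}

\begin{lemma}\label{key}
There is a level $j_*$ such that $\int_Q|\wh{G_j}|\ll2^{-J}$ uniformly for $j_*\leq j\leq J+1$ and $Q\in\Qc_j$. Moreover, $\int_E|\wh{G_j}|=o(2^{-J})$ as $J\to\infty$, for each fixed $j\geq j_*$ and each compact $E\subset\R\setminus\{0\}$.
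\end{lemma}

\begin{proof}
Let $E$ be $\R$ or a compact set. Large integers $T$, $H$, $j_*$ will be chosen in this order, with $L_{j_*}\geq H$. Implied constants depend on them only where indicated. Put $\vartheta=\sum_{j\geq j_*}\eps_j$ and
\[
x_j(S)=\|\wh{q_j}\|_{j,S},\quad z_j(S)=2^J\int_{S\cap E}|\wh{G_j}|,\quad y_j(S)=\Big(\sum_{Q\in\Qc_j}z_j(Q\cap S)^2\Big)^{1/2}.
\]
By Lemma \ref{sieve}(i), for all $j\leq J+1$,
\begin{equation}\label{xbound}
x_j(S)\ll(1+2^r\eps_j)^{1/2}\qquad\mbox{if }\operatorname{diam}S\leq2^{r+1-j}.
\end{equation}
Consider the finite quantities
\begin{align*}
Z&=\sup\{z_j(Q):\ j_*\leq j\leq J+1,\ Q\in\Qc_j\},\\
Y&=\sup\{y_j(S):\ j_*\leq j\leq J,\ \operatorname{diam}S\leq2^{L_j-j}\}.
\end{align*}
Our aim is the inequality $Z\leq Z/2+O(1)$. For $Q\in\Qc_j$ and $r\leq L_j$ we have $y_{j+r}(Q)\leq2^{r/2}Z$, and also
\begin{equation}\label{ybound}
y_{j+r}(Q)\leq Y\ \mbox{ if }j+r\leq J,\qquad y_{j+r}(Q)\leq2^{r/2}\ \mbox{ if }j+r=J+1 .
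\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
2^J\int_{S\cap E}|\wh{q_j}\wh{G_j}|\leq x_j(S)y_j(S).
\end{equation}
Apply this to \eqref{renewal} with $l=j$ on each set $Q\cap S$, and use Minkowski's inequality. The result is
\begin{equation}\label{yrec}
y_j(S)\leq\sum_{r=1}^{L_j}2^{-r}x_{j+r}(S)\max_{Q\in\Qc_j}y_{j+r}(Q\cap S).
\end{equation}

\emph{Step 1: $Y\ll Z$.} If $\operatorname{diam}S\leq2^{L_j-j}$, then $x_{j+r}(S)\ll2^{r/2}$. Separating the possible term $j+r=J+1$ in \eqref{yrec}, we find
\[
Y\ll Z+\sum_{r\geq1}2^{-r/2}\min(Y,2^{r/2}Z)\ll Z+\sqrt{YZ},
\]
whence $Y\ll Z$.

\emph{Step 2: one annulus.} Let $j_*\leq j\leq l$, $1\leq d\leq\min(L_l,J-l)$, $\tau\in\R$, and
\[
S_l=\{t:2^{-l-1}\leq|t-\tau|\leq2^{-l}\}.
\]
We claim that
\begin{equation}\label{annulus}
z_j(S_l)\ll\big(2^{-d}Z+2^{-(J-l)/2}\big)\exp\Big(C\sqrt{d\,D_{l,l+d}(\tau)}\Big).
\end{equation}
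Put $w_0=z_j(S_l)$ and $w_n=2^{-n}y_{l+n}(S_l)$ for $1\leq n\leq d$. Estimate $w_0$ by \eqref{renewal} and \eqref{CS}, noting that $S_l$ meets at most three cells from $\Qc_l$. Estimate the other $w_n$ by \eqref{yrec}. In either case the $r$th term belongs to the level $l+n'$, where $n'=n+r$.

If $n'\leq d$, this term is at most $x_{l+n'}(S_l)w_{n'}$. If $n'>d$ and $l+n'\leq J$, it is $\ll2^{-n'}2^{(n'-d)/2}Y$ by \eqref{xbound} and \eqref{ybound}. If $l+n'=J+1$, it is
\[
\ll2^{-n'}(1+2^{n'}\eps_J)^{1/2}2^{r/2}\ll2^{-n'/2},
\]
since $r\leq\min(n',L_J)$. Thus, for $0\leq n\leq d$,
\[
w_n\leq\Omega+\sum_{n<n'\leq d}x_{l+n'}(S_l)w_{n'},\qquad\Omega\ll2^{-d}Z+2^{-(J-l)/2}.
\]
Backward induction gives $w_0\leq\Omega\prod_{n=1}^d(1+x_{l+n}(S_l))$. Lemma \ref{sieve}(ii) gives $\sum_{n=1}^dx_{l+n}(S_l)\ll1+\sqrt{d\,D_{l,l+d}(\tau)}$, and \eqref{annulus} follows.

\emph{Step 3: summing over annuli.} Fix $j_*\leq j\leq J$ and a cell $Q\in\Qc_j$ that meets $E$. Let $k$ be the least level in $(j,J]$ such that $D_{j,k}\geq T$ throughout $Q\cap E$, and let $k=J$ if there is no such level. In both cases there is $\tau\in Q\cap E$ with $D_{j,k}(\tau)\leq T+2$. The set $Q\cap E$ is covered by the $S_l$ with $j\leq l<k-H$, together with
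\[
S=\{t\in Q\cap E:|t-\tau|\leq2^{H-k}\}.
\]

Apply \eqref{annulus} with $d=d_l=\min(L_l,k-l)\geq H$. The terms containing $2^{-(J-l)/2}$ add up to $O_T(1)$, since $d_l\leq J-l$. For $0\leq D\leq T+2$, distinguishing between $dD\leq1$ and $dD>1$ shows that
\[
2^{-d}\exp(C\sqrt{dD})\leq e^C2^{-d}+O_T(2^{-d/2}D).
\]
Furthermore, $\sum_l2^{-d_l}\leq\vartheta+2^{-H}$ and
\[
\sum_l2^{-d_l/2}D_{l,l+d_l}(\tau)\leq D_{j,k}(\tau)\sum_{r\geq1}2^{-\max(r,H)/2}\ll_TH2^{-H/2}.
\]
Therefore
\begin{equation}\label{outer}
\sum_lz_j(S_l)\ll_T(\vartheta+H2^{-H/2})Z+1 .
\end{equation}

\emph{Step 4: the central set $S$.} If $k=J$, then trivially $z_j(S)\leq2^{H+1}$. Suppose $k<J$, so that $D_{j,k}\geq T$ on $S$. Put $j'=\max(j,k-H)$ and $F=\exp(-\frac32D_{j',k})$. As the derivative of $D_{j',k}$ is $O(2^k)$, the function $F$ varies by a bounded factor on each cell from $\Qc_k$. So
\[
\|\wh{P_{j,k}}\|_{k,S}^2\ll e^{-T/2}\,2^k\int_IF
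\]
for an interval $I$ of length $O(2^{-j'})$. Now $F\geq0$ is the Fourier transform of a probability measure $\alpha$. Majorizing $1_I$ by Fej\'er kernels and using \eqref{window}, we get
\[
\int_IF\ll[\alpha]_{2^{j'}}\ll\int_{|t|\leq2^{-j'}}F .
\]
Let $2^{-l-1}\leq|t|\leq2^{-l}$ with $j'\leq l<k$. Since $k-l\leq H\leq L_l$, Lemma \ref{sieve}(ii), with center $0$ in place of $\tau$, gives $\sum_{l<l'\leq k}|\wh{\nu_{l'}}(t)|\ll1$. Hence $F(t)\ll2^{-3(k-l)/2}$. It follows that $\int_IF\ll2^{-k}$, and so $\|\wh{P_{j,k}}\|_{k,S}\ll e^{-T/4}$.

The set $S$ meets $O(2^H)$ cells from $\Qc_k$, so \eqref{Phi} yields
\[
\|\wh{\Phi_{j,k,r}}\|_{k,S}\ll e^{-T/4}+2^{H/2}\min(1,2^r\vartheta).
\]
Also $x_{k+r}(S)\ll2^{r/2}$. Use \eqref{renewal} with $l=k$, then \eqref{CS} on each cell from $\Qc_k$, and then the Cauchy--Schwarz inequality over these cells. With \eqref{ybound} and Step 1, this gives
\begin{align}
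z_j(S)&\leq\sum_{r=1}^{L_k}2^{-r}\|\wh{\Phi_{j,k,r}}\|_{k,S}\,x_{k+r}(S)\max_{Q'\in\Qc_k}y_{k+r}(Q'\cap S)\notag\\
&\ll(e^{-T/4}+2^{H/2}\vartheta^{1/2})Z+2^{H/2}.\label{inner}
\end{align}

\emph{Step 5: conclusion.} Choose $T$, then $H$, and then $j_*$ large. By \eqref{outer} and Step 4, $z_j(Q)\leq Z/2+O_{T,H}(1)$, and this is trivial for $j=J+1$. Thus $Z$ and $Y$ are bounded independently of $J$. With $E=\R$, this is the first assertion.

Now let $E\subset\R\setminus\{0\}$ be compact. Define $Z^*$ and $Y^*$ like $Z$ and $Y$, but as suprema over all $j\geq j_*$ of $\limsup_{J\to\infty}z_j(Q)$ and $\limsup_{J\to\infty}y_j(S)$. They are finite by what we have just proved. By \eqref{nonres} and Dini's theorem, $D_{j,k}\to\infty$ uniformly on $E$ as $k\to\infty$. So, for fixed $j$ and $Q$, the $k$ and $\tau$ of Step 3 can be taken independent of $J$ when $J$ is large.

Each estimate in Steps 1--4 for a fixed level and a fixed set then involves only finitely many levels and cells. These do not depend on $J$, and the levels $J$ and $J+1$ are eventually not among them. We may therefore pass to upper limits, replacing $Z,Y$ by $Z^*,Y^*$. The additive constants disappear, because they came only from the level $J+1$ and from the case $k=J$. We obtain $Y^*\ll Z^*$ and then $Z^*\leq Z^*/2$. Hence $Z^*=0$.
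\end{proof}

We can now split $\lambda_J*P_J$. Take $j_1\geq j_*$, $g=P_{j_1}*G_{j_1}$, and $b=\lambda_J*P_J-g\geq0$. For $|t|\leq2^{-j_1}$, use \eqref{annulus} with $E=\R$, $\tau=0$, and $d=\min(L_l,J-l)$. For $2^{-j_1}\leq|t|\leq1$, use the second part of Lemma \ref{key}. We obtain
\begin{equation}\label{goodB}
\limsup_{J\to\infty}\,2^J\int_{2^{h-J}\leq|t|\leq1}|\wh g(t)|\dd t\ll\sum_{j\geq j_1}\eps_j+2^{-h/2}.
\end{equation}

Classify the sets that contribute to $b$ by the upper endpoint $l\leq J+1$ of their highest long gap. Let $j(l)$ be the largest $j$ with $j+L_j<l$. Then $j(l)\geq j_1$, and such a set has no element strictly between $j(l)$ and $l$. Consequently,
\[
b\leq\sum_{l\leq J+1,\ j(l)\geq j_1}2^{j(l)-l}\,P_{j(l)}*q_l*G_l .
\]
By \eqref{window} and Lemma \ref{key}, $[G_l]_{2^l}\ll2^{-J}$. Then \eqref{conc} gives $[q_l*G_l]_{2^j}\ll(1+2^{l-j}\eps_l)2^{-J}$ for $j<l$. Both $2^{j(l)-l}$ and $\eps_l$ are at most $\eps_{j(l)}$, and $j(l)$ takes each value at most twice. So Lemma \ref{small} yields
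\begin{equation}\label{badB}
[b]_1\ll B_J2^{-J}\sum_{j\geq j_1}\eps_j .
\end{equation}
For $j_1$ and $h$ large, \eqref{goodB} and \eqref{badB} are the bounds required in Lemma \ref{split}. The proof of Theorem \ref{main} is complete.

\section{The scope of Theorem \ref{main}}\label{scope}

We first point out some simple situations in which (a) is available.

\begin{corollary}\label{cor}
Let $\zeta(s)$ converge for $\sigma>1$. Suppose that $(s-1)\zeta(s)$ is bounded near $s=1$ in this half-plane, or that $\Pi(x)\ll x/\log x$, or that $\Pi(x)\gg x/\log x$ for large $x$. Then \eqref{density} holds if and only if \eqref{mertens} and \eqref{nonres} do.
\end{corollary}

\begin{proof}
We assume \eqref{mertens} and check (a). The first case is clear.

In the second case $\nu[v,v+1]\ll1/v$. If $0<|t|\leq\theta$ and $2^j|t|\geq1$, the set where $tv$ is within $\theta$ of $2\pi\mathbb{Z}$ therefore has $\nu_j$-measure $O(\theta)$. For a small fixed $\theta$ we get $D_{j-1,j}(t)\gg1$. Summing over $1/|t|\leq2^j\leq1/(\sigma-1)$ in \eqref{ratio} gives (a).

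In the third case, integrate \eqref{ratio} by parts and use $|t\sin tv|\leq t^2+(1-\cos tv)/2$. For small $|t|\geq\sigma-1$, we see that \eqref{ratio} is at least
\[
\int_0^\infty\Pi(e^v)e^{-\sigma v}\,\frac{1-\cos tv}{2}\dd v-t^2\log\zeta(\sigma)\geq(c_1-t^2)\log\frac{|t|}{\sigma-1}-O(1)
\]
with a constant $c_1>0$. This gives (a) once more.
\end{proof}

The hypotheses of Diamond, of Kahane, and of \cite[Thm.~4.1]{DV} all make $(s-1)\zeta(s)$ extend continuously to $s=1$ with a positive value, and they all give $\zeta(\sigma+it)=o(1/(\sigma-1))$ for $t\neq0$. So the first case of Corollary \ref{cor} covers them. In particular, the Wiener algebra can be replaced there by the continuous functions. The second case recovers the density criterion in \cite[Cor.~2.2]{DMV}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Define $\eps_j$ as in Section \ref{dyadic}, so that $\sum_j\eps_j=\infty$. The numbers $\Delta_j=2^j\eps_j$ form a non-decreasing sequence of powers of $2$. Choose successive finite intervals $I_1,I_2,\dots$ of large integers, with at least one integer between consecutive ones, such that $\sum_{j\in I_k}\eps_j\geq1$.

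Start from the measure $\mathrm{d}v/v$ on $(1,\infty)$. For each $j\in\bigcup_kI_k$, move its mass on $(2^{j-1},2^j]$ by rounding $v$ up to a multiple of $\Delta_j$. Call the resulting measure $\nu$. It satisfies \eqref{mertensrem} with $a=e^{-\gamma}$, and $\nu_j$ is its restriction to $(2^{j-1},2^j]$. It also satisfies \eqref{nonres}, because $\nu_j=\nu_j^0$ infinitely often and $\wh{\nu_j^0}(t)\to0$ for $t\neq0$.

Suppose that $N(x)/x$ has a limit. By \eqref{mertens}, this limit is $a$. We claim that then
\begin{equation}\label{roughlimit}
\rho_j[u-2^j,u-2^{j-1})\to a/2\qquad\mbox{as }j\to\infty\mbox{ and }2^{-j}u\to\infty .
\end{equation}
By \eqref{rough}, the measures $A\mapsto\rho_j(u+2^jA)$ are uniformly translation bounded. Let $\alpha$ be any vague limit of them. The measures $A\mapsto P_j(2^jA)$ converge weakly to the Dickman distribution $P$, for which $\wh P(t)=\exp\int_0^1(e^{-itv}-1)v^{-1}\dd v$. From $\omega=2^jP_j*\rho_j$ we get $P*\alpha=a\dd v$. Since $\wh P$ is smooth and has no zeros, $\alpha=a\dd v$. This proves \eqref{roughlimit}.

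Let $J=\max I_k$ and $u=2^J$. For $j\in I_k$, the restriction of $\rho_j$ to $[0,u]$ is carried by $\Delta_j\mathbb{Z}$, a set that contains $u$. The measure $\nu_j$ gives mass at least $\eps_j$ to each multiple of $\Delta_j$ in $(2^{j-1},2^j]$. Since $\rho_{j-1}\geq\rho_j+\nu_j*\rho_j$,
\[
\rho_{j-1}(\{u\})\geq\rho_j(\{u\})+\eps_j\,\rho_j[u-2^j,u-2^{j-1}).
\]
By \eqref{roughlimit}, the last term is at least $a\eps_j/4$ for all but a bounded number of $j\in I_k$. Summing over $j$ gives $\omega(\{u\})\geq a/4-o(1)$ as $k\to\infty$. So $N$ jumps by at least $(a/4-o(1))x$ at $x=e^u$, contradicting $N(x)\sim ax$.

To obtain a discrete system, take the primes whose counting function is $\lfloor\Pi(x)\rfloor$. Their weighted counting function is $\tilde\Pi(x)=\Pi(x)+O(\sqrt x)$. Hence \eqref{mertensrem} persists, with another value of $a$, and $\tilde\zeta/\zeta$ extends to an analytic function without zeros on $\sigma>1/2$. By \eqref{ratio}, condition \eqref{nonres} persists as well. By Theorem \ref{WI}, a density for the new system would give one for the old system, which is impossible.
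\end{proof}

Two variants of this construction show that, for systems with a density, neither (a) nor (b) implies the other. Neither variant is covered by the earlier criteria.

\begin{example}
Take $\eps(u)=u^{-1/2}$, and round on separated intervals $I_k$ with $\max I_k\geq(\min I_k)^2$. Then (b) and \eqref{nonres} hold, so $N$ has a positive density. Put $t_k=2\pi/\Delta_{\min I_k}$ and $\sigma_k=1+2^{-\max I_k}$. At $\sigma_k+it_k$, the levels in $I_k$ contribute nothing to \eqref{ratio}. So $|\zeta(\sigma_k+it_k)|=(\sigma_k-1)^{-1+o(1)}$, while $t_k\to0$ and $t_k=(\sigma_k-1)^{o(1)}$. Thus (a) fails.
\end{example}

\begin{example}
Take $\eps(u)=1/\log(eu)$, and round on the even levels only. The odd levels give (a) and \eqref{nonres}, so $N$ again has a positive density. The atoms of size $\asymp\eps_j$ rule out both (b) and the Chebyshev upper bound. Moreover, $\zeta$ is unbounded at each of the points $1+2\pi i/\Delta_j$, which accumulate at $s=1$.
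\end{example}

\section{The estimates $M(x)=o(x)$ and $m(x)=o(1)$}\label{mobius}

For a general system, $\mathrm{d}M$ is the convolution inverse of $\mathrm{d}N$, and $m(x)=\int_{1^-}^xy^{-1}\dd M(y)$.

\begin{theorem}\label{mobthm}
If $N(x)\sim ax$ with $a>0$, then both estimates in \eqref{Mm} hold.
\end{theorem}

\begin{proof}
The image of $x^{-1}\mathrm{d}M(x)$ in the variable $u$ is $\alpha=\exp^*(-\nu)$, and $|\alpha|\leq\omega$. Since $1-\cos2y\leq4(1+\cos y)$, conditions \eqref{mertens} and \eqref{nonres} give $\int(1+\cos tv)\dd\nu(v)=\infty$ for all real $t$. By Lemma \ref{daboussi} with $\chi=-1$,
\begin{equation}\label{mobpsi}
\lim_{u\to\infty}\alpha*\psi(u)=0
\end{equation}
for all $\psi\in\Sc_\R$. By approximation, \eqref{mobpsi} extends to all Schwartz functions. It also extends to their products with $1_{[0,\infty)}$, because $\omega[u-\delta,u+\delta]\to2a\delta$ for each $\delta>0$. The choice $\psi(u)=e^{-u}1_{[0,\infty)}(u)$ gives $M(x)=o(x)$.

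Next take a dyadic partition of unity
\[
1_{[0,\infty)}(u)=\psi_0(u)1_{[0,\infty)}(u)+\sum_{j\geq j_0}\theta(2^{-j}u),\qquad\psi_0\in C_c^\infty(\R),\quad\theta\in C_c^\infty(0,\infty).
\]
Convolving it with $\alpha$ expresses $m(e^u)$ as a series, each of whose terms tends to $0$ by \eqref{mobpsi}. It is enough to show that the $j$th term is $O(2^{-j})$ uniformly in $u$.

We have $\alpha=e^{-c}2^{-j}P_j^{-1}*\alpha_j$, where $\alpha_j=\exp^*(\nu_{\leq j}-\nu)$ satisfies $|\alpha_j|\leq\rho_j$. Write $P_j^{-1}*\theta(2^{-j}\,\cdot)=\theta_j(2^{-j}\,\cdot)$. Then
\[
\wh{\theta_j}=\wh\theta\,e^{\Psi_j},\qquad\Psi_j(t)=\int(1-e^{-it2^{-j}v})\dd\nu_{\leq j}(v).
\]
By \eqref{moment}, $\Re e\,\Psi_j(t)\leq2\log(1+|t|)+O(1)$ and $\Psi_j',\Psi_j''=O(1)$. Hence $\theta_j(u)\ll(1+u^2)^{-1}$ uniformly in $j$. Together with \eqref{rough}, this gives the bound $O(2^{-j})$.
\end{proof}

Kahane and Sa\"{\i}as \cite{KS} obtained $m(x)=o(1)$, in an equivalent form for the Liouville function, under Diamond's condition. The results \cite[Thm.~5.1]{DV} and \cite[Cor.~3.1]{DDV} need, respectively, lower bounds for $|\zeta|$, or a Chebyshev bound together with an $L^1$ remainder in \eqref{density}. For $M(x)=o(x)$, Theorem \ref{mobthm} removes the Chebyshev bound from \cite[Cor.~1.2]{DMV}. In contrast, Vindas \cite{VPNT} has recently shown that the prime number theorem alone does not imply $M(x)=o(x)$.

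\end{document}
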